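\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The Burnside problem for limit varieties]
{The Burnside problem for limit varieties of additively idempotent semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every limit variety of additively idempotent semirings is
periodic, so that the commutative ones are locally finite. We then give
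explicit limit varieties that are not locally finite: for every odd
$n\ge1003$, the flat extension of the free Burnside group $B(2,n)$
generates one. This variety has no basis in finitely many variables, and
each of its nontrivial proper subvarieties is generated by the flat
extension of a cyclic group. For prime $n$ its subvariety lattice is a
four-element chain.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a
semigroup $(S,\cdot)$ with a semilattice operation $+$ over which
multiplication distributes from both sides. Our signature is
$\{+,\cdot\}$, with no constants. We write $\Var(S)$ for the variety
generated by $S$.

A variety is \emph{hereditarily finitely based} if every subvariety has a
finite basis of identities. The minimal nonfinitely based varieties are
called \emph{limit varieties}. By Zorn's lemma, a variety is hereditarily
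finitely based exactly when it contains no limit variety. Describing the
limit varieties is therefore a basic goal of the equational theory of
ai-semirings.

The first explicit examples were found by Ren, Jackson, Zhao and Lei
\cite{RJZL}. They are generated by the eight-element semiring $S_c(abc)$
and by flat extensions of certain finite groups. Six-element generators
appear in \cite{LRY,SRG}. Ma and Yue \cite{MaYue} showed that the least
order of a generator is five, and Wang and Wang \cite{WangWang} listed all
generators of that order. Limit subvarieties of the max-plus and min-plus
varieties are studied in \cite{ShaoYue,ZhouGao}.

All these examples are finitely generated or commutative. Using the groups
of Kozhevnikov \cite{Kozhevnikov}, the authors of \cite{RJZL} also proved
that a further continuum of limit varieties exists, but their argument does
not describe any member of that family. This leaves two questions of
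Burnside type. Must a limit variety be \emph{periodic}, that is, satisfy
$x^i\approx x^j$ for some $i\ne j$? Can one exhibit a limit variety that is
not locally finite? We answer both questions.

The \emph{flat extension} $\flat(G)$ of a cancellative semigroup $G$ is the
ai-semiring on $G\cup\{\infty\}$ in which $\infty$ is a multiplicative zero
and the sum of any two different elements is $\infty$. Let $B(2,n)$ be the
free group of rank two in the variety defined by $x^n=1$, and let $C_d$ be
the cyclic group of order $d$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Every nonperiodic variety of ai-semirings has a periodic nonfinitely
based subvariety. Hence all limit varieties and all hereditarily finitely
based varieties of ai-semirings are periodic, and the commutative ones are
locally finite.
\item For every odd $n\ge1003$, the variety
$\mathcal V_n=\Var(\flat(B(2,n)))$ is a limit variety and is not locally
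finite. It has no basis in finitely many variables. Its nontrivial proper
subvarieties are exactly the varieties $\Var(\flat(C_d))$ with $d\mid n$.
\item For such $n$, the variety $\mathcal V_n$ is the only limit variety of
ai-semirings having a member whose multiplicative semigroup contains a copy
of $B(2,n)$.
\end{enumerate}
\end{thm}

To our knowledge, the $\mathcal V_n$ are the first explicit limit varieties
of ai-semirings that are not locally finite. They cannot be detected by
examining finite algebras, because each of their finite members is
hereditarily finitely based. Corollary~\ref{cor:four} gives four identities
defining a variety that is not hereditarily finitely based, although it has
only three locally finite subvarieties, all finitely based.

The passage between flat extensions and quasi-identities is due to Jackson
\cite{Jackson2008} and is the main tool of \cite{RJZL}. We reprove the case
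we need in Section~\ref{sec:prelim}, where we also quote two deep results
of Adian and Atabekyan on free Burnside groups. Section~\ref{sec:periodic}
deals with periodicity. In Section~\ref{sec:nfb} we prove that
$\mathcal V_n$ is nonfinitely based. The argument uses central extensions,
in the spirit of Ol'shanskii's work on quasi-identities of finite groups
\cite{Olshanskii}. His criterion, the presence of a nonabelian nilpotent
subgroup, is not available here, since $B(2,n)$ has no such subgroup.
Section~\ref{sec:sub} determines the subvarieties, and
Section~\ref{sec:conclusion} collects the results.

\section{Preliminaries}\label{sec:prelim}

A \emph{word} is a nonempty product of variables. Every term equals a finite
sum of words, and we regard it as the set of these words. The set of
variables of a term $\bu$ is $c(\bu)$, and the length of a word $\bq$ is
$\ell(\bq)$. An ai-semiring is ordered by $a\le b\iff a+b=b$, and
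$\bq\preceq\bu$ stands for the identity $\bu+\bq\approx\bu$. Any identity
is equivalent to finitely many identities $\bq\preceq\bu$ in the same
variables, where each $\bq$ is a word.

\subsection{Flat extensions of groups}

Fix $n\ge2$. In this subsection all groups satisfy $x^n=1$. Replacing
$x^{-1}$ by $x^{n-1}$ and $1$ by $x^n$, we may treat group words as words.
To a group quasi-identity
\[
 \rho:\qquad \br_1=1\ \&\ \cdots\ \&\ \br_t=1\ \Longrightarrow\ \bq=1
\]
in the variables $x_1,\dots,x_k$ we assign the semiring identity
\[
 \widehat\rho:\qquad \bq\preceq(x_1\cdots x_k)^n+\br_1+\cdots+\br_t .
\]

\begin{lem}\label{lem:translate}
Let $G$ be a group and $\mathcal K$ a nonempty class of groups.
\begin{enumerate}[\rm(a)]
\item $G$ satisfies $\rho$ if and only if $\flat(G)$ satisfies
$\widehat\rho$.
\item $\flat(G)$ lies in the variety generated by
$\{\flat(H):H\in\mathcal K\}$ if and only if $G$ satisfies all
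quasi-identities of $\mathcal K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bu=\bu_1+\cdots+\bu_t$. We claim that $\flat(G)$ satisfies
$\bq\preceq\bu$ if and only if $c(\bq)\subseteq c(\bu)$ and $G$ satisfies
\[
 \bu_1=\cdots=\bu_t\ \Longrightarrow\ \bq=\bu_1.
\]
If a variable of $\bq$ is missing from $\bu$, send it to $\infty$ and all
other variables to $1$. The inequality then fails. Now let
$c(\bq)\subseteq c(\bu)$. The inequality holds whenever $\bu$ takes the
value $\infty$. The value of $\bu$ is not $\infty$ precisely when its
variables take values in $G$ and all $\bu_i$ have the same value. In that
case the inequality says that $\bq$ has this value too.

The claim gives (a) and the sufficiency in (b). The necessity in (b)
follows from (a).
\end{proof}

Every $\flat(G)$ belongs to the variety $\mathcal F_n$ of ai-semirings
defined by
\begin{equation}\label{eq:Fn}
 x^{n+1}\approx x,\qquad x^ny\approx yx^n,\qquad x+y\approx x(x+y)^n .
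\end{equation}

\begin{lem}\label{lem:subdirect}
Every subvariety of $\mathcal F_n$ is generated by the flat extensions of
groups that it contains.
\end{lem}
\begin{proof}
Let $S\in\mathcal F_n$. By the first two identities, $(S,\cdot)$ is a union
of groups with central idempotents. Thus it is a semilattice of groups and
satisfies $(xy)^n=x^ny^n$. Let $e$ be a multiplicative idempotent and $G_e$
the maximal subgroup containing it. Then $xe\in G_e$ if and only if
$x^ne=e$. Define $\psi_e\colon S\to\flat(G_e)$ by $\psi_e(x)=xe$ if
$xe\in G_e$, and $\psi_e(x)=\infty$ otherwise.

The equality $x^ny^ne=e$ holds exactly when $x^ne=y^ne=e$, so $\psi_e$
preserves products. If $\psi_e(x)=\psi_e(y)\ne\infty$, then $(x+y)e=xe$.
Conversely, if $\psi_e(x+y)\ne\infty$, then $(x+y)^ne=e$, and the third
identity gives $(x+y)e=xe=ye$. Hence $\psi_e$ also preserves sums.

Take $a\ne b$ in $S$. We may assume that $a+b\ne a$. Put $e=a^n$, so that
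$\psi_e(a)=a$. If $\psi_e(b)=a$, then $\psi_e(a+b)=a$, whence
$(a+b)^ne=e$ and
\[
 a+b=a(a+b)^n=ae(a+b)^n=ae=a,
\]
a contradiction. So $\psi_e$ separates $a$ from $b$. Its image contains
$G_e$ and has at least two elements, and therefore equals $\flat(G_e)$.
Thus $S$ is trivial or a subdirect product of flat extensions of groups.
\end{proof}

\subsection{Free Burnside groups}

We put $[x,y]=x^{-1}y^{-1}xy$.

\begin{thm}[Adian {\cite[Chapter VI]{Adian}}]\label{thm:Adian}
For odd $n\ge665$, the group $B(2,n)$ is infinite, and the centralizer of
each of its nonidentity elements is cyclic.
\end{thm}

\begin{thm}[Atabekyan \cite{Atabekyan}]\label{thm:Atabekyan}
For each odd $n\ge1003$ there are group words $u(x,y)$ and $v(x,y)$ with
the following property. If $s,t\in B(2,n)$ do not commute, then for some
integer $k$ the elements $u(s^k,t)$ and $v(s^k,t)$ freely generate a free
Burnside group of rank two and exponent $n$.
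\end{thm}

\section{Every limit variety is periodic}\label{sec:periodic}

Let $N$ be the semigroup of positive integers under ordinary addition. It
becomes an ai-semiring $N_{\max}$ or $N_{\min}$ when the semiring sum is
taken to be the maximum or the minimum. Term functions of these semirings
are continuous and positively homogeneous, so their identities remain valid
for nonnegative real values of the variables.

\begin{lem}\label{lem:three}
Every nonperiodic variety of ai-semirings contains $N_{\max}$, $N_{\min}$
or $\flat(N)$.
\end{lem}
\begin{proof}
Let $F$ be its free algebra on one generator $x$. The powers of $x$ are
pairwise distinct. Suppose that $x^i$ and $x^{i+d}$ are comparable for some
$i,d\ge1$, and put $y=x^{id}$. Multiplying the comparison by powers of $x$,
we see that $y,y^2,y^3,\dots$ is a strictly monotone sequence. Its members
form a subsemiring isomorphic to $N_{\max}$ or $N_{\min}$.

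Otherwise the powers of $x$ are pairwise incomparable. Then
$\sum_{i\in I}x^i=x^l$ forces $I=\{l\}$. Sending each $x^l$ to $l$ and all
other elements to $\infty$ defines a homomorphism of $F$ onto $\flat(N)$.
\end{proof}

Zhou and Gao \cite{ZhouGao} constructed nonfinitely based subvarieties of
the min-plus variety. We include a short direct proof of the fact we need.
It uses a syntactic semiring in the sense of Pol\'ak \cite{Polak}, together
with a separation argument of the kind used for max-plus identities in
\cite{AEI}.

\begin{lem}\label{lem:min}
The variety $\mathcal M=\Var(N_{\min})\cap\Mod(x^2\approx x^3)$ is
nonfinitely based.
\end{lem}
\begin{proof}
Let $m\ge4$. We work with commutative words in letters $a_1,\dots,a_m$,
with indices modulo $m$. Put $\bw=a_1\cdots a_m$, and obtain $\bw_i$ from
$\bw$ by deleting $a_i$ and doubling $a_{i+1}$. For any numerical values of
the letters, the value of $\bw$ is the arithmetic mean of the values of the
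$\bw_i$. Hence $N_{\min}$ satisfies
\begin{equation}\label{eq:mean}
 \bw\preceq\bw_1+\cdots+\bw_m .
\end{equation}

Let $K$ be the set of words divisible by some $\bw_i$. Call two terms $\bu$
and $\bu'$ in these letters equivalent if
$\bp\bu\subseteq K\iff\bp\bu'\subseteq K$ for every possibly empty word
$\bp$. This is a congruence on the free commutative ai-semiring. Let $A_m$
be the quotient. It satisfies $\bq\preceq\bu$ if and only if
\[
 \bp\,\sigma(\bu)\subseteq K\quad\Longrightarrow\quad
 \bp\,\sigma(\bq)\subseteq K
\]
for every $\bp$ and every substitution $\sigma$ of terms for variables.
Since $\bw\notin K$, the identity \eqref{eq:mean} fails in $A_m$.

\smallskip
\emph{Claim.} Let $\bv=\bp\bv_1\cdots\bv_t\notin K$, where $1\le t<m$ and
the $\bv_j$ are nonempty. There are numbers $c_1,\dots,c_t\ge0$ such that
$\bv'=\bp\bv_1^{e_1}\cdots\bv_t^{e_t}\notin K$ whenever the $e_j$ are
nonnegative integers with $\sum c_je_j\le\sum c_j$.
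\smallskip

If $\bv$ omits two letters, then so does $\bv'$, and any numbers will do.
If $\bv$ omits only $a_i$, then $a_{i+1}$ occurs in $\bv$ exactly once. Let
$c_j$ be the number of its occurrences in $\bv_j$. Then $\bv'$ omits $a_i$
and contains $a_{i+1}$ at most once, so $\bv'\notin K$.

If $\bv$ omits no letter, then $\bv=\bw$. As $t<m$, we may rotate the
indices so that no $\bv_j$ equals $a_m$. Put $c_j=i$ if $\bv_j=a_i$, and
$c_j=m$ if $\bv_j$ is not a single letter. Suppose that $\bw_i$ divides
$\bv'$. If every $e_j$ is positive, then some $e_j$ is at least $2$, and
$\sum c_je_j>\sum c_j$. Otherwise exactly one exponent $e_j$ is zero, and
$\bv_j=a_i$ with $i<m$. The letter $a_{i+1}$ then lies in a factor $\bv_l$
with $e_l\ge2$. Since $c_l\ge i+1>c_j$, the weighted sum again exceeds
$\sum c_j$. This proves the claim.

Next we show that $A_m$ satisfies every identity $\bq\preceq\bu$ of
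$N_{\min}$ with $\ell(\bq)<m$. Write $\bq=z_1\cdots z_t$, where the
variables $z_j$ may repeat. Suppose that $\bp\bv_1\cdots\bv_t\notin K$ for
some $\bv_j\in\sigma(z_j)$, and take the numbers $c_j$ from the claim. For
each $z\in c(\bq)$, choose an index $j(z)$ minimizing $c_j$ among those
with $z_j=z$. Give $z$ the value $c_{j(z)}$, and give all other variables
the value $1+\sum c_j$. The value of $\bq$ is at most $\sum c_j$, so the
same is true of some summand of $\bu$. That summand involves only variables
of $\bq$. Replace each $z$ in it by $\bv_{j(z)}$ and multiply by $\bp$. The
result belongs to $\bp\,\sigma(\bu)$ and, by the claim, not to $K$. This is
what was required.

In particular, $A_m$ satisfies $x^3\preceq x^2$ and $xy\preceq x^2+y^2$.
It also satisfies $x^2\preceq x^3$. Indeed, let
$\bp\,\sigma(x)^3\subseteq K$ and $\bv_1,\bv_2\in\sigma(x)$. No letter
occurs more than twice in any $\bw_i$, so $\bp\bv_1^2$ and $\bp\bv_2^2$
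belong to $K$. Then $\bp\bv_1\bv_2\in K$, because $xy\preceq x^2+y^2$ holds
in $A_m$.

If $\mathcal M$ were finitely based, then by compactness it would be
defined among ai-semirings by $x^2\approx x^3$ and finitely many identities
$\bq\preceq\bu$ of $N_{\min}$. Thus $A_m\in\mathcal M$ for large $m$. This
is impossible, since \eqref{eq:mean} holds in $\mathcal M$.
\end{proof}

\begin{pro}\label{pro:periodic}
Every nonperiodic variety of ai-semirings has a periodic nonfinitely based
subvariety.
\end{pro}
\begin{proof}
It suffices to consider the three semirings of Lemma~\ref{lem:three}. For
$N_{\min}$, use Lemma~\ref{lem:min}. The variety $\Var(N_{\max})$ is the
variety of the max-plus algebra of nonnegative integers. It contains the
nonfinitely based six-element semiring $TR_6$ of \cite{SRG}; see
\cite{ShaoYue}.

Finally, recall the semiring $S_c(abc)$. Its elements are a zero and the
seven squarefree commutative words in $a,b,c$. Products that are not
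squarefree, and sums of different elements, equal zero. This semiring is
nonfinitely based \cite{JRZ,RJZL}. Let $T$ be the subsemiring of
$\flat(N)^3$ generated by
\[
 a=(2,1,1),\qquad b=(1,2,1),\qquad c=(1,1,2).
\]
These vectors are linearly independent. So different commutative words in
$a,b,c$ give different elements of $T$, and the sum of two such elements
has a coordinate $\infty$. Sending each squarefree product to the
corresponding word, and everything else to zero, is a homomorphism of $T$
onto $S_c(abc)$.
\end{proof}

\section{The variety $\mathcal V_n$ is nonfinitely based}\label{sec:nfb}

From now on $n\ge1003$ is odd, $B=B(2,n)$ has free generators $a,b$, and
$p$ is a prime divisor of $n$. For $g\ge1$ put
\[
 r_g=[x_1,y_1]\cdots[x_g,y_g],
\]
and consider the quasi-identity
\[
 \tau_g:\qquad [r_g,x_i]=[r_g,y_i]=1\ \ (1\le i\le g)
 \quad\Longrightarrow\quad r_g=1 .
\]

\begin{lem}\label{lem:tau}
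The group $B$ satisfies $\tau_g$ for every $g$.
\end{lem}
\begin{proof}
If the premises hold and $r_g\ne1$, then by Theorem~\ref{thm:Adian} all the
$x_i$ and $y_i$ lie in one cyclic group. This gives $r_g=1$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:Gg}
For each $g\ge2$ there is a group $G_g$ satisfying $x^n=1$ such that
$\tau_g$ fails in $G_g$, while every subgroup of $G_g$ generated by fewer
than $2g$ elements embeds in a direct power of $B$.
\end{lem}
\begin{proof}
Let $F$ be the free group on $X=\{x_1,y_1,\dots,x_g,y_g\}$. Let $P$ be the
free group on $X$ in the variety of groups of exponent $p$ and nilpotency
class at most two, and let $\pi\colon F\to P$ be the natural map. The
quotient $V=P/P'$ is a vector space over $\mathbb F_p$ with basis $X$. As
$p$ is odd, the central subgroup $P'$ is identified with $\Lambda^2V$ by
$[s,t]\mapsto\bar s\wedge\bar t$. Under this identification
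\[
 \pi(r_g)=\omega:=x_1\wedge y_1+\cdots+x_g\wedge y_g\ne0 .
\]

Consider the following homomorphisms $F\to B$. In each of them, the
generators that are not mentioned go to $1$.
\begin{enumerate}[(i)]
\item For $i\ne j$, $s\in\{x_i,y_i\}$ and $t\in\{x_j,y_j\}$, send
$s\mapsto a$ and $t\mapsto b$.
\item For $i<j$, send $x_i\mapsto a$, $y_i\mapsto b$, $x_j\mapsto b$ and
$y_j\mapsto a$.
\end{enumerate}
Each of them sends $r_g$ to $1$; in case (ii) this is because
$[a,b][b,a]=1$. Together they define a homomorphism $\eta\colon F\to B^m$,
where $m$ is their number. We claim that
\begin{equation}\label{eq:kernel}
 \pi(\ker\eta)=\langle\omega\rangle .
\end{equation}

We have seen that $r_g\in\ker\eta$. Conversely, let $f\in\ker\eta$. Let $H$
be the nonabelian group of order $p^3$ and exponent $p$, generated by
$a,b$. It is a quotient of $B$, and each map in (i) and (ii) induces a
homomorphism $P\to H$ that kills $\pi(f)$.

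Apply the maps (i) and pass to $H/H'$. Every coordinate of $\pi(f)$ in $V$
is then seen to be zero, so $\pi(f)\in\Lambda^2V$. The same maps now show
that the coefficient of $s\wedge t$ in $\pi(f)$ is zero whenever $s$ and
$t$ have different indices. Hence $\pi(f)=\sum_i c_i\,x_i\wedge y_i$. The
map (ii) takes this element to $[a,b]^{c_i-c_j}$, so all $c_i$ are equal.
This proves \eqref{eq:kernel}.

Let $G_g$ be the image of $(\eta,\pi)\colon F\to B^m\times P$. It satisfies
$x^n=1$. The image of $r_g$ is $z=(1,\omega)$, which is central and is not
the identity. Thus $\tau_g$ fails in $G_g$. By \eqref{eq:kernel}, the
kernel of the projection $G_g\to B^m$ is the group $\langle z\rangle$ of
order $p$.

Let $K\le G_g$ be generated by fewer than $2g$ elements. If $z\notin K$,
the projection embeds $K$ in $B^m$. Suppose that $z\in K$. Let $\overline K$
be the image of $K$ in $P$, and $U$ its image in $V$. Then $U\ne V$ and
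$\overline K{}'\subseteq\Lambda^2U$. Choose a nonzero linear form $\lambda$
on $V$ that vanishes on $U$. Contraction with $\lambda$ annihilates
$\Lambda^2U$, but it sends $\omega$ to
\[
 \sum_i\bigl(\lambda(x_i)y_i-\lambda(y_i)x_i\bigr)\ne0 .
\]
Therefore $\omega\notin\overline K{}'$. Since $\overline K/\overline K{}'$
is an elementary abelian $p$-group, some homomorphism $K\to C_p$ is
nontrivial on $z$. Together with the projection it embeds $K$ in
$B^m\times C_p$. Finally, $C_p$ embeds in the subgroup $\langle a\rangle$
of $B$, which has order $n$.
\end{proof}

\begin{pro}\label{pro:nfb}
The variety $\mathcal V_n$ has no basis of identities in finitely many
variables.
\end{pro}
\begin{proof}
Let $g\ge2$. Any set of fewer than $2g$ elements of $\flat(G_g)$ lies in a
subsemiring $\flat(K)$, where $K$ is a subgroup generated by fewer than
$2g$ elements. By Lemma~\ref{lem:Gg}, the group $K$ satisfies all
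quasi-identities of $B$. So $\flat(K)\in\mathcal V_n$ by
Lemma~\ref{lem:translate}(b). It follows that $\flat(G_g)$ satisfies every
identity of $\mathcal V_n$ in fewer than $2g$ variables.

By Lemmas~\ref{lem:translate}(a), \ref{lem:tau} and~\ref{lem:Gg}, the
identity $\widehat\tau_g$ holds in $\mathcal V_n$ and fails in
$\flat(G_g)$. Since $g$ is arbitrary, the proposition follows.
\end{proof}

\section{The proper subvarieties of $\mathcal V_n$}\label{sec:sub}

\begin{lem}\label{lem:forced}
A nonabelian group that satisfies all quasi-identities of $B$ contains a
subgroup isomorphic to $B$.
\end{lem}
\begin{proof}
Let $G$ be such a group, and let $s,t\in G$ be noncommuting elements. Take
the words $u,v$ from Theorem~\ref{thm:Atabekyan}. Since $G$ satisfies
$x^n=1$, for each $k=0,\dots,n-1$ there is a homomorphism
\[
 \theta_k\colon B\to G,\qquad a\mapsto u(s^k,t),\quad b\mapsto v(s^k,t).
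\]
Suppose that none of these is injective. Choose group words $w_k(x,y)$ with
$1\ne w_k(a,b)\in\ker\theta_k$, and consider the quasi-identity
\[
 w_k\bigl(u(x^k,y),v(x^k,y)\bigr)=1\ \ (0\le k<n)
 \quad\Longrightarrow\quad [x,y]=1 .
\]
It holds in $B$ by Theorem~\ref{thm:Atabekyan}, because only the residue of
$k$ modulo $n$ matters there. It fails in $G$ at $x=s$, $y=t$. This
contradicts the hypothesis on $G$.
\end{proof}

For $d\mid n$, let $\mathcal A_d$ be the subvariety of $\mathcal F_n$
defined by $xy\approx yx$ and $x^{d+1}\approx x$. It is finitely based. By
Lemma~\ref{lem:subdirect}, it is generated by the flat extensions of the
abelian groups of exponent dividing $d$. Each such group is a direct sum of
subgroups of $C_d$, so Lemma~\ref{lem:translate}(b) gives
\[
 \mathcal A_d=\Var(\flat(C_d)).
\]

\begin{pro}\label{pro:sub}
The nontrivial proper subvarieties of $\mathcal V_n$ are exactly the
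varieties $\mathcal A_d$ with $d\mid n$.
\end{pro}
\begin{proof}
Each $C_d$ with $d\mid n$ is a subgroup of $B$, and $B$ is nonabelian.
Hence $\mathcal A_d$ is a nontrivial proper subvariety of $\mathcal V_n$.

Let $\mathcal W$ be any nontrivial proper subvariety, and let $\mathcal K$
be the class of groups $G$ with $\flat(G)\in\mathcal W$. These groups
satisfy $x^n=1$, and their flat extensions generate $\mathcal W$ by
Lemma~\ref{lem:subdirect}. By Lemma~\ref{lem:translate}(b), they satisfy
all quasi-identities of $B$.

If some $G\in\mathcal K$ were nonabelian, Lemma~\ref{lem:forced} would
embed $\flat(B)$ in $\flat(G)$, giving $\mathcal W=\mathcal V_n$. So every
group in $\mathcal K$ is abelian. Let $d$ be the least common multiple of
their exponents. Then $\mathcal W\subseteq\mathcal A_d$. Each Sylow
subgroup of $C_d$ embeds in a member of $\mathcal K$, so $C_d$ satisfies
all quasi-identities of $\mathcal K$. Lemma~\ref{lem:translate}(b) now
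gives $\flat(C_d)\in\mathcal W$, and thus $\mathcal W=\mathcal A_d$.
\end{proof}

\section{Proof of the main theorem}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The first assertion is Proposition~\ref{pro:periodic}. A periodic
subvariety of a nonperiodic variety is proper. Hence a variety without
proper nonfinitely based subvarieties is periodic. A finitely generated
commutative periodic semigroup is finite, and its elements have only
finitely many sums. So a commutative periodic variety of ai-semirings is
locally finite.

(2) By Proposition~\ref{pro:nfb}, the variety $\mathcal V_n$ has no basis
in finitely many variables, and in particular no finite basis.
Proposition~\ref{pro:sub} lists its nontrivial proper subvarieties, and
these are finitely based, as is the trivial variety. Thus $\mathcal V_n$ is
a limit variety. The semiring $\flat(B)$ is generated by $a$ and $b$, and
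it is infinite by Theorem~\ref{thm:Adian}. So $\mathcal V_n$ is not locally
finite.

(3) We use an observation made for finite groups in \cite{JRZ}. Let $B$ be
a subgroup of the multiplicative semigroup of an ai-semiring $S$. If
$s\le t$ in $B$, then $h=st^{-1}$ satisfies
$1=h^n\le\cdots\le h\le1$, whence $s=t$. The finite sums of elements of $B$
form a subsemiring $T$, and a sum with two different summands cannot lie in
$B$. Fixing the elements of $B$ and sending the rest of $T$ to $\infty$ is
therefore a homomorphism of $T$ onto $\flat(B)$.

Hence any variety containing $S$ contains the nonfinitely based variety
$\mathcal V_n$. If it is a limit variety, it equals $\mathcal V_n$.
\end{proof}

\begin{cor}\label{cor:four}
Let $n\ge1003$ be prime, and let $\mathcal U_n$ be the variety of
ai-semirings defined by the three identities \eqref{eq:Fn} and
$\widehat\tau_1$. Then $\mathcal U_n$ is not hereditarily finitely based.
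It has exactly three locally finite subvarieties, and all three are
finitely based.
\end{cor}
\begin{proof}
By Lemmas~\ref{lem:translate}(a) and~\ref{lem:tau}, we have
$\mathcal V_n\subseteq\mathcal U_n$. A finite nonabelian group of prime
exponent is nilpotent, so it has a nontrivial central commutator and
violates $\tau_1$. Hence, by Lemma~\ref{lem:subdirect}, every locally
finite subvariety of $\mathcal U_n$ is generated by flat extensions of
abelian groups, and so lies in $\mathcal A_n$. By
Proposition~\ref{pro:sub}, it is $\mathcal A_n$, $\mathcal A_1$ or the
trivial variety. These three are commutative and periodic, and hence
locally finite.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not classify the limit varieties of
ai-semirings. In our examples local finiteness fails because of an infinite
finitely generated periodic group. We have not decided whether this is the
only possible reason, that is, whether a limit variety must be locally
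finite when all multiplicative subgroups of its members are locally finite.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AEI}
L. Aceto, Z. \'Esik and A. Ing\'olfsd\'ottir,
The max-plus algebra of the natural numbers has no finite equational basis,
\emph{Theoret. Comput. Sci.} \textbf{293} (2003), 169--188.

\bibitem{Adian}
S. I. Adian, \emph{The Burnside Problem and Identities in Groups},
Springer, Berlin, 1979.

\bibitem{Atabekyan}
V. S. Atabekyan, Monomorphisms of free Burnside groups,
\emph{Math. Notes} \textbf{86} (2009), 457--462.

\bibitem{Jackson2008}
M. Jackson, Flat algebras and the translation of universal Horn logic to
equational logic, \emph{J. Symbolic Logic} \textbf{73} (2008), 90--128.

\bibitem{JRZ}
M. Jackson, M. Ren and X. Zhao, Nonfinitely based ai-semirings with
finitely based semigroup reducts, \emph{J. Algebra} \textbf{611} (2022),
211--245.

\bibitem{Kozhevnikov}
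P. A. Kozhevnikov, On nonfinitely based varieties of groups of large prime
exponent, \emph{Comm. Algebra} \textbf{40} (2012), 2628--2644.

\bibitem{LRY}
S. Lyu, M. Ren and M. Yue, A new limit variety of additively idempotent
semirings, arXiv:2604.18588.

\bibitem{MaYue}
Q. Ma and M. Yue, An additively idempotent semiring of least order
generating a limit variety, arXiv:2611.13944.

\bibitem{Olshanskii}
A. Yu. Ol'shanskii, Conditional identities in finite groups,
\emph{Siberian Math. J.} \textbf{15} (1974), 1000--1003.

\bibitem{Polak}
L. Pol\'ak, Syntactic semiring of a language, in: \emph{Mathematical
Foundations of Computer Science 2001}, Lecture Notes in Comput. Sci. 2136,
Springer, 2001, 611--620.

\bibitem{RJZL}
M. Ren, M. Jackson, X. Zhao and D. Lei, Flat extensions of groups and limit
varieties of additively idempotent semirings, \emph{J. Algebra}
\textbf{623} (2023), 64--85.

\bibitem{SRG}
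X. Shao, M. Ren and Z. Gao, A nonfinitely based additively idempotent
semiring that is not strongly nonfinitely based and generates a limit
variety, arXiv:2609.09220.

\bibitem{ShaoYue}
X. Shao and M. Yue, The unique limit subvariety of the max-plus variety and
finite basis properties, arXiv:2609.25843.

\bibitem{WangWang}
A. Wang and L. Wang, The four five-element additively idempotent semirings
that generate limit varieties, arXiv:2612.00756.

\bibitem{ZhouGao}
Y. Zhou and Z. Gao, Equational theories of min-plus semirings,
arXiv:2611.03715.

\end{thebibliography}
\end{document}
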